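# Spiral waves in lambda–omega lattices: existence, any number of arms, and frequency selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct rotating waves of lambda–omega systems on the infinite square lattice, assuming that the oscillator frequency depends weakly on the amplitude. For weak coupling we obtain waves with any number $m$ of arms. For Ginzburg–Landau-type nonlinearities we obtain one- and two-armed waves at every coupling strength. For small twist $q\neq0$ the waves are spirals with wavenumber $\exp(-(\pi+o(1))/(2m|q|))$. We also show that the frequency asserted in Bramburger's persistence theorem is generically impossible. Our results thus correct that theorem as well as extend it.

## 1. Introduction

Let $\mathbb L=(\mathbb Z+\frac12)+i(\mathbb Z+\frac12)\subset\mathbb C$, and let $\Delta z_x=\sum_{y\sim x}(z_y-z_x)$ be the nearest-neighbour Laplacian. We write $\nabla$ for differences along edges. We study
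$$\dot z_x=\alpha\Delta z_x+\big(\lambda(|z_x|)+i\omega(|z_x|)\big)z_x,\qquad x\in\mathbb L,\quad \alpha>0. \tag{1}$$
Throughout, $\lambda\in C^1[0,\infty)$ has a simple positive zero, which we rescale to $1$:
$$\lambda(1)=0,\qquad b:=\lambda'(1)\ne0 .$$
For strong coupling we also assume

**(M)** $\lambda'<0$ on $(0,1]$.

This holds for $\lambda(R)=1-R^2$. We denote by $\operatorname{Lip}\omega$ the Lipschitz constant of $\omega$ on $[0,2]$.

Call a function $f$ on $\mathbb L$ *symmetric* if $f(ix)=f(x)$, and put $X_m(x)=(x/|x|)^m$. An *$m$-armed wave* is a solution
$$z=e^{i\Omega t}Z,\qquad Z=X_m\,r\,e^{i\chi},$$
where $r,\chi$ are real and symmetric, $0<\inf r\le\sup r<\infty$, and $|\nabla\chi|\le1$ outside a finite set. Then $Z(ix)=i^mZ(x)$, and $Z$ winds $m$ times around every large square.

### Previous results

Paullet and Ermentrout constructed rotating waves on finite arrays [PE1, PE2]. On the infinite lattice, Bramburger [B1] constructed a one-armed wave for the phase equations arising as $\alpha\to0$.

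The strongest existence statement for (1) that I know of is [B2, Theorem 3.3 and Corollary 3.4]. It assumes
$$\omega(R,\alpha)-\omega(1,\alpha)=\alpha\,\omega_1(R,\alpha),\qquad \omega_1\in C^1,\quad \omega_1(1,\alpha)=0. \tag{2}$$
For small $\alpha$, it asserts the existence of a one-armed rotating wave with $\Omega=\omega(1,\alpha)$ and with $r\to1$ uniformly as $\alpha\to0$. Multi-armed waves are left open there. The sequel [B3] concerns stability.

In the continuum, Kopell and Howard [KH] proved that spirals exist. Hagan [H] formally derived their exponentially small wavenumber, and Aguareles, Baldomá and Seara [ABS] proved his formula, including the prefactor. Jaramillo [J] treated isotropic nonlocal coupling. These works reduce to equations in the radial variable, which is not possible on a lattice.

### New results

**Theorem 1 (existence).**

(a) *For every $m\ge1$ there is $\varepsilon>0$ such that (1) has an $m$-armed wave whenever $0<\alpha\le\varepsilon$ and $\operatorname{Lip}\omega\le\varepsilon$. It satisfies $r=1+O(\alpha)$ uniformly.*

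(b) *Assume (M) and $m\in\{1,2\}$. For every $\alpha_1<\infty$ there is $\varepsilon>0$ such that (1) has an $m$-armed wave whenever $0<\alpha\le\alpha_1$ and $\operatorname{Lip}\omega\le\varepsilon$.*

Part (a) settles the multi-armed problem of [B2] and removes the restriction $\operatorname{Lip}\omega=O(\alpha)$ imposed by (2). Part (b) removes the smallness of $\alpha$.

Call $(m,\alpha_*)$ *admissible* if either $\alpha_*=0$ and $m\geq1$, or (M) holds, $\alpha_*>0$ and $m\in\{1,2\}$.

**Theorem 2 (frequency and shape).** *Let $(m,\alpha_*)$ be admissible, let $0<\alpha_n\to\alpha_*$, and let $\operatorname{Lip}\omega_n\to0$. Suppose there are numbers $q_n\neq0$ (the twist) with*
$$\frac{\omega_n(R)-\omega_n(1)}{q_n\lambda(R)}\longrightarrow1\qquad\text{as }(n,R)\to(\infty,1). \tag{3}$$
*Then for large $n$ there are $m$-armed waves with*
$$\Omega_n=\omega_n(1)+\alpha_nq_nk_n^2,\qquad k_n=\exp\Big(-\frac{\pi+o(1)}{2m|q_n|}\Big), \tag{4}$$
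$$\lim_{n\to\infty}\ \limsup_{|x|\to\infty}\Big|\frac{\chi_n(x)}{k_n|x|}+\operatorname{sgn}q_n\Big|=0. \tag{5}$$

By (5), the curves of constant phase are approximately Archimedean spirals.

**Theorem 3 (the frequency must shift).** *There is $\tau>0$, depending only on $\lambda$, with the following property. Let $q\ne0$, and let $e^{i\omega(1)t}Z$ be a bounded solution of (1), with $Z$ independent of $t$. Then $Z$ is constant in each of the following cases:*

(a) $\omega-\omega(1)=q\lambda$;

(b) *$\alpha\le\tau$, $\||Z|-1\|_\infty\le\tau$, and $|\omega(R)-\omega(1)-q\lambda(R)|\le\frac12|q\lambda(R)|$ for all values $R$ of $|Z|$.*

**The setting of [B2].** Assume (2). Theorem 1(a) gives waves with any prescribed number of arms for small $\alpha$. If $\omega_1\equiv0$, their frequency is $\omega(1,\alpha)$ (see §2).

Suppose instead that $c=\partial_R\omega_1(1,0)/b\ne0$. Theorem 3(b), with $q=c\alpha$, shows that the solutions asserted in [B2, Theorem 3.3] do not exist. Theorem 2 gives waves with
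$$\Omega-\omega(1,\alpha)=\operatorname{sgn}(c)\exp\Big(-\frac{\pi+o(1)}{m|c|\alpha}\Big)\qquad(\alpha\to0).$$

We do not determine the prefactor in (4), and we do not address dynamical stability. For $m\ge3$, the core of our wave is a finite cluster of vortices.

**Method.** We start from a vortex of the problem with constant $\omega$ and solve on large boxes, treating the frequency as an unknown. The amplitude–phase system has no comparison principle, and Lemma 6 is the substitute that makes the estimates uniform in the box.

Several ingredients are borrowed. We use Campanato iteration and the ground-state representation. The vanishing-discount and test-function methods come from Hamilton–Jacobi theory (Lions–Papanicolaou–Varadhan, Crandall–Lions). The gluing in §3 follows the strategy of Hudson and Ortner [HO], and the barriers in §6 are suggested by Hagan's asymptotics. No result of [B1, B2] is used.

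## 2. Setting

Let $\square_N=\{x\in\mathbb L:|x_1|,|x_2|<N\}$ for integers $N$, and let $|x|_1=|x_1|+|x_2|$. We use three standard facts about the square lattice [LL, LP].

- **(F1)** Nonnegative harmonic functions are constant.
- **(F2)** If $\nabla f\in\ell^2$, then $f(x)=O(\sqrt{\log|x|})$ at infinity, and $\nabla f$ is an $\ell^2$-limit of gradients of finitely supported functions.
- **(F3)** If $f$ is harmonic in $\square_N$ and $N\geq 4$, then $|\nabla f|\le CN^{-2}\|f\|_{\ell^2(\square_N)}$ on the concentric box of half the size.

Replace $\omega$ by the constant $\omega(2)$ on $[2,\infty)$; the waves we construct have $r<2$. Put
$$Z=e^{\alpha s+i\theta},\quad \Omega=\omega(1)+\alpha\nu,\quad \Lambda(s)=\frac{\lambda(e^{\alpha s})}{\alpha},\quad W(s)=\frac{\omega(e^{\alpha s})-\omega(1)}{\alpha}.$$
Then $\operatorname{Lip}W\le2\operatorname{Lip}\omega$. Define real functions $A(s,\theta)$ and $B(s,\theta)$ by
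$$A_x+iB_x=\sum_{y\sim x}\big(e^{\alpha(s_y-s_x)+i(\theta_y-\theta_x)}-1\big)+\Lambda(s_x)+iW(s_x).$$
Equation (1) becomes
$$A=0,\qquad B=\nu. \tag{6}$$
From now on $W$ is any Lipschitz function with $W(0)=0$. We allow $\alpha=0$, with $\Lambda(s)=bs$. Both $\Lambda$ and $\Lambda'$ are jointly continuous in $(\alpha,s)$.

If $W=0$ and $s$ is bounded, then $r^2B$ is the divergence of the bounded current $\operatorname{Im}(\bar Z_xZ_y)$, where $r=|Z|$. Summing over $\square_N$ and letting $N\to\infty$ shows that $B=\nu$ forces $\nu=0$.

Fix an admissible pair $(m,\alpha_*)$. For $\alpha=\alpha_*$ and $W=0$, consider the formal energy
$$\mathcal E(Z)=\tfrac12\sum_{\text{edges}}|\nabla Z|^2+\frac1{\alpha_*}\sum_xV(|Z_x|),\qquad V(R)=\int_R^1t\lambda(t)\,dt.$$
We vary $Z$ to $Ze^{h+i\psi}$ and write $u=(h,\psi)$. **If $\alpha_*=0$, we impose $|Z|=1$ and $h=0$, and omit all terms containing $1/\alpha_*$.**

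The first variation is $-\sum r^2(Ah+B\psi)$. The second variation $Q_Z(u)$ is a sum over edges of quadratic forms in $(h_x,h_y,\psi_y-\psi_x)$. Their coefficients are continuous functions of $(r_x,r_y,\theta_y-\theta_x)$. At $Z\equiv1$,
$$\|u\|^2:=Q_1(u)=\|\nabla\psi\|_2^2+\|\nabla h\|_2^2+\frac{|b|}{\alpha_*}\|h\|_2^2 .$$
Let $\mathcal H$ be the Hilbert space of symmetric $u$ with $\|u\|<\infty$, with $\psi$ taken modulo constants. By (F2), finitely supported elements are dense in $\mathcal H$.

## 3. Nondegenerate vortices

**Proposition 4.** *There are symmetric $\bar s,\bar\chi$ with $\bar s,\nabla\bar\chi\in\ell^2$ such that the following holds, with $\bar\theta=m\arg x+\bar\chi$ and $U=e^{\alpha_*\bar s+i\bar\theta}$. The pair $(\bar s,\bar\theta)$ solves $A=B=0$ for $\alpha=\alpha_*$ and $W=0$. Moreover $|U|\le1$, and $Q_U$ is coercive on $\mathcal H$.*

**Proof.** In Steps 1–4 we take $m\in\{1,2\}$. Superscripts $1,2$ on complex functions denote real and imaginary parts.

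*Step 1: minimization.* Let $\mathcal S$ be the real vector space of functions with $U(ix)=i^mU(x)$ and $U(\bar x)=\overline{U(x)}$. These correspond to functions on the octant $\Sigma=\{0<x_2\le x_1\}$ whose values on the diagonal lie in $e^{im\pi/4}\mathbb R$.

For this construction, set $V=0$ on $[1,\infty)$. Minimize the finite sum $\mathcal E(U)-\mathcal E(X_m)$ over $U\in\mathcal S$ equal to $X_m$ outside $\square_N$. By radial retraction we may take $|U|\le1$.

On $\Sigma$, replace $(U^1,U^2)$ by $(\max_j|U^j|,\min_j|U^j|)$ if $m=1$, and by $(|U^1|,|U^2|)$ if $m=2$. These maps are 1-Lipschitz, preserve $|U|$ and the constraints, and do not increase $|U^2|$. Every edge either lies in a closed octant or joins mirror images across an axis. Hence the energy does not increase.

We may therefore write $U=X_mre^{i\chi}$ with $r\le1$, $|\chi|\le\pi/2$, and $r,\chi$ symmetric. The gradient of $\mathcal E$ at $U$ also belongs to $\mathcal S$, so in $\square_N$ we have
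$$\Delta U+\mu U=0. \tag{7}$$
Here $\mu=\lambda(r)/\alpha_*$ if $\alpha_*>0$, and $\mu=-\operatorname{Re}(\Delta U/U)$ if $\alpha_*=0$.

*Step 2: a uniform bound.* On an edge $xy$, put
$$g=m\operatorname{Arg}(y/x),\qquad \beta=\chi_y-\chi_x\in[-\pi,\pi],\qquad \varrho=1-r_xr_y.$$
The contribution of this edge to the Dirichlet part of $\mathcal E(U)-\mathcal E(X_m)$ is at least
$$r_xr_y(1-\cos(g+\beta))-(1-\cos g)=r_xr_y(1-\cos\beta)+g\beta+O\big(|g|(\beta^2+\varrho^2+g^2)\big).$$
The potential part is at least $c_1\sum\varrho^2$ for some $c_1>0$. Considering $\varrho\le\frac12$ and $\varrho>\frac12$ separately gives
$$r_xr_y(1-\cos\beta)+c_1\varrho^2\ge c_2(\beta^2+\varrho^2),\qquad c_2>0.$$
We have $g=O(|x|^{-1})$, and the divergence of $g$ is $O(|x|^{-4})$. Thus $\sum|g|^3<\infty$, and summation by parts gives $\sum g\beta=O(1)$. The remaining error can be absorbed outside a fixed finite set.

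Since $\mathcal E(U)-\mathcal E(X_m)\le0$, we obtain $\sum(\beta^2+\varrho^2)\le C$ uniformly in $N$. A subsequential limit solves (7) on $\mathbb L$ and has $\nabla\chi,\,1-r\in\ell^2$.

*Step 3: signs.* By construction $U^jX_m^j\ge0$. Suppose $U^j(x)=0\ne X^j_m(x)$. Any neighbour at which $X_m^j$ has the opposite sign is a mirror image of $x$, so $U^j$ vanishes there. Then (7) forces $U^j=0$ at all neighbours of $x$. By connectedness of the nodal domains of $X_m^j$, and by symmetry, $U^j\equiv0$.

So $U$ takes values in a line. Since $|U|\to1$ and $\nabla U\to0$, it tends to a nonzero constant at infinity. This contradicts $U(ix)=i^mU(x)$.

Thus $U^j$ has exactly the sign of $X_m^j$. In particular, $U$ never vanishes. Put $\bar\chi=\chi$, and put $\bar s=\alpha_*^{-1}\log r$ if $\alpha_*>0$ and $\bar s=\mu/b$ if $\alpha_*=0$. In both cases $\bar s\in\ell^2$.

*Step 4: coercivity.* For finitely supported symmetric $u$, put $\xi=U(h+i\psi)$. Then
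$$Q_U(u)=K(\xi)+\frac1{\alpha_*}\sum|\lambda'(r)|r^3h^2,\qquad K(\xi)=\|\nabla\xi\|_2^2-\sum\mu|\xi|^2 .$$
Decompose $\xi=\xi^++i\xi^-$ with $\xi^\pm\in\mathcal S$, using the involution $\xi\mapsto\overline{\xi(\bar x)}$. It preserves $K$, so $K(\xi)=K(\xi^+)+K(\xi^-)$.

A finitely supported element of $\mathcal S$ has components $U^j\varphi_j$, with $\varphi_j$ invariant under the reflections in the axes. By (7), its value under $K$ is
$$\sum_{j=1,2}\ \sum_{\text{edges }xy}U^j_xU^j_y\,|\nabla\varphi_j|^2. \tag{8}$$
Every term is nonnegative, because $U^j_xU^j_y<0$ occurs only on edges crossing an axis, where $\nabla\varphi_j=0$. Hence $Q_U\ge0$ on $\mathcal H$, and $Q_U(u)=0$ forces $h=0$.

Suppose $Q_U(0,\psi)=0$. Let $\psi^e,\psi^o$ be the even and odd parts of $\psi$ under $x\mapsto\bar x$. Then $\xi^+=iU\psi^o$ and $\xi^-=U\psi^e$. Apply (8) to finitely supported approximations and keep the terms with $j=2$. It follows that $\psi^e$ and $U^1\psi^o/U^2$ are constant on the first quadrant. Since $\psi^o=0$ on the diagonal, $\psi^o\equiv0$. So $\psi$ is constant.

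Thus $Q_U$ is positive definite. Its coefficients tend to those of $Q_1$ at infinity, so $Q_U-Q_1$ is a compact form. Therefore $Q_U$ is coercive.

For $m=1$ and $\alpha_*=0$, coercivity holds *without symmetry*. Indeed, $Q_U(\psi)=\sum\cos(\nabla\bar\theta)|\nabla\psi|^2$, and $0\le\bar\theta\le\pi/4$ on $\Sigma$. The weights are therefore nonnegative, and positive on edges not crossing an axis. They tend to $1$ at infinity. So the edges of positive weight connect $\mathbb L$, and the same compactness argument applies.

*Step 5: all $m$ when $\alpha_*=0$.* Write $m=m_0+4J$ with $m_0\in\{-1,0,1,2\}$. Let $U_1,U_2$ be the vortices just constructed, and let $U_0=1$ and $U_{-1}=\overline{U_1}$. For a large integer $L$, set
$$\tilde U(x)=U_{m_0}(x)\prod_{j=1}^J\prod_{l=0}^3U_1(x-i^ljL).$$
Then $\tilde U=X_me^{i\tilde\chi}$ with $\tilde\chi$ symmetric. Also $\nabla\tilde\chi\in\ell^2$, because $\nabla\operatorname{Arg}(1-a/x)=O(|x|^{-2})$ for each centre $a$.

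Let $\gamma_a\in\ell^4$ be the edge angles of the factor centred at $a$, and let $\gamma=\sum_a\gamma_a$. Each $\sin\gamma_a$ is divergence free. As $L\to\infty$ we have $\|\gamma_a\gamma_{a'}\|_2\to0$ for $a\ne a'$. Hence
$$\Big\|\sin\gamma-\sum_a\sin\gamma_a\Big\|_2\to0,\qquad\Big\|\cos\gamma-1-\sum_a(\cos\gamma_a-1)\Big\|_\infty\to0. \tag{9}$$

The forms $Q_{\tilde U}$ are uniformly coercive on $\mathcal H$ for large $L$. To see this, let $\|\psi_L\|=1$. Along a subsequence, the gradients recentred at $a$ converge weakly to some $\nabla\psi^a$. We have $\sum_a\|\nabla\psi^a\|_2^2\le1$, and $\psi^0$ is symmetric. Let $c_0\in(0,1]$ be a common coercivity constant from Step 4. By (9), with each $\gamma_a$ recentred,
$$Q_{\tilde U}(\psi_L)\to1+\sum_a\sum_{\text{edges}}(\cos\gamma_a-1)|\nabla\psi^a|^2\ge1-(1-c_0)\sum_a\|\nabla\psi^a\|_2^2\ge c_0 .$$

Define $F:\mathcal H\to\mathcal H^*$ by
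$$F(\psi)\psi'=\sum_{\text{edges}}\Big(\sin(\gamma+\nabla\psi)-\sum_a\sin\gamma_a\Big)\nabla\psi'.$$
Then $F(0)\to0$, $DF(0)=Q_{\tilde U}$, and $DF$ is 1-Lipschitz. For large $L$, the contraction principle gives a small zero $\psi$ at which $DF$ is still coercive. The divergence of $\sin(\gamma+\nabla\psi)$ is symmetric and annihilates symmetric test functions, so it vanishes. Take $U=\tilde Ue^{i\psi}$ and $\bar s=-b^{-1}\operatorname{Re}(\Delta U/U)$. ∎

## 4. A Liouville theorem and a touching lemma

Put $\varsigma=-\operatorname{sgn}b$ and $[v,\psi]=\max(\|v\|_\infty,\|\nabla\psi\|_\infty)$. For $\delta\ge0$ and $\nu\in\mathbb R$, consider the discounted system
$$A(\bar s+v,\bar\theta+\psi)=\varsigma\delta v,\qquad B(\bar s+v,\bar\theta+\psi)=\delta\psi+\nu. \tag{10}$$

**Lemma 5.** *Let $\sigma>0$ be small enough, and take $\alpha=\alpha_*$ and $W=0$. Every symmetric solution of (10) on $\mathbb L$ with $[v,\psi]\le\sigma$ has $[v,\psi]=0$.*

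**Proof.** Put $h=\alpha_*v$ and $u=(h,\psi)$. Let $\tilde Q=\int_0^1Q_{Ue^{t(h+i\psi)}}\,dt$. For small $\sigma$, this form is coercive on $\mathcal H$. For finitely supported $u'=(h',\psi')$, we have
$$\tilde Q(u,u')=-\sum r^2\big(\delta vh'+(\delta\psi+\nu)\psi'\big),\qquad r=|U|e^h. \tag{11}$$
It suffices to show $\|u\|=0$. Indeed, if $\alpha_*=0$, the first equation in (10) then reads $bv=\varsigma\delta v$, so $v=0$.

*Case $\delta>0$.* Since $B$ is bounded, so is $\psi$. Add a constant to $\psi$ to make $\nu=0$. Let $\zeta=e^{-\tau|x|}$. The form $\tilde Q$ has a bounded, symmetric, nearest-neighbour block matrix $(M_{xy})$, and
$$\tilde Q(\zeta u,\zeta u)-\tilde Q(u,\zeta^2u)=-\tfrac12\sum_{x,y}(\zeta_x-\zeta_y)^2\,u_x\cdot M_{xy}u_y.$$
Taking $u'=\zeta^2u$ in (11) gives $0\le(C\tau^2-c\delta)\sum\zeta^2|u|^2$ with $c>0$. For small $\tau$, this forces $u=0$.

*Case $\delta=0$.* Here $\nu=0$ by §2, so $\tilde Q(u,u')=0$ for all finitely supported $u'$. By density and coercivity, it suffices to prove $\|u\|<\infty$.

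Let $E(R)$ be the part of $Q_1(u)$ carried by the edges meeting $\square_R$. Then $E(R)=O(R^2)$. For an integer $K\ge8$, let $u^0=(h^0,\psi^0)$ minimize the corresponding part of $Q_1$ for $\square_{KR}$, among pairs equal to $u$ outside $\square_{KR}$. Put $u'=u-u^0$.

Outside a finite set, the coefficients of $\tilde Q-Q_1$ are uniformly small when $\sigma$ is small. Therefore
$$\|u'\|^2=Q_1(u,u')=(Q_1-\tilde Q)(u,u')\le\big(\epsilon(\sigma)E(KR)^{1/2}+C_u\big)\|u'\|.$$
Here $\epsilon(\sigma)\to0$ as $\sigma\to0$, and $C_u$ does not depend on $K$ or $R$.

The function $\psi^0$ is harmonic in $\square_{KR}$ and symmetric. Its gradient therefore vanishes on the four central edges. Applying (F3) to its first differences gives
$$|\nabla\psi^0|\le CR\,(KR)^{-2}E(KR)^{1/2}\quad\text{on }\square_{R+1}.$$
If $\alpha_*>0$, then $\alpha_*\Delta h^0=|b|h^0$ in $\square_{KR}$. Iterating this equation gives $|h^0|\le Ce^{-cKR}E(KR)^{1/2}$ on $\square_{R+1}$. Altogether,
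$$E(R)\le C\big(K^{-4}+\epsilon(\sigma)^2\big)E(KR)+C'_u .$$
Choose $K$, and then $\sigma$, so that the factor is at most $K^{-3}$. Iteration gives $E(R)\le K^{-3j}E(K^jR)+2C_u'$. Letting $j\to\infty$ shows that $E$ is bounded. ∎

Call a real-valued pair $(s,\theta)$ *flat* on a set if $|s|,|\nabla\theta|\le\eta_0$ there. The constant $\eta_0<\frac14$ is fixed in Lemma 6. Assume
$$|\alpha-\alpha_*|+\operatorname{Lip}W\le\eta_0.$$
For two flat pairs $(s,\theta)$ and $(s',\theta')$, write $A,B$ and $A',B'$ for the corresponding values. Put $v=s'-s$ and $w=\theta'-\theta$. Let $v^*(x)$ be the maximum of $|v|$ over $x$ and its neighbours, and define $w^*$ likewise. The mean value theorem gives
$$|A'-A-\alpha\Delta v-bv|+|B'-B-\Delta w|\le\epsilon\,(v^*+w^*), \tag{12}$$
where $\epsilon\to0$ as $\eta_0\to0$. We take $\epsilon\le|b|/4$.

For small $\eta_0$, either $b<0$ or $\alpha\le b/16$. Hence, for every function $v$ and every $\delta\ge0$,
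$$(4\alpha+|b|/2)|v|\le4\alpha v^*+|\alpha\Delta v+bv-\varsigma\delta v|. \tag{13}$$

**Lemma 6 (touching).** *There are $\eta_0,\kappa,C_*>0$ with the following property. Let two pairs be flat on $\mathcal D=\{|x-x_0|_1\le D\}$, where $D\ge1$ is an integer. Suppose $w\ge0$ on $\mathcal D$ and $w(x_0)=0$. Suppose also that, for some $f,\delta\ge0$,*
$$(B'-B)(x_0)\le-f,$$
$$|A'-A-\varsigma\delta v|+|B'-B|\le5fe^{\kappa|x-x_0|_1}\qquad\text{for }|x-x_0|_1<D.$$
*Then*
$$f+\max_{\mathcal D}e^{-\kappa|x-x_0|_1}w(x)\le C_*e^{-\kappa D}\big(1+\max_{\mathcal D}w\big).$$
*In particular, $f\le2C_*De^{-\kappa D}$.*

**Proof.** Fix $\kappa\in(0,\frac14)$ with $4(\alpha_*+1)(e^\kappa-1)\le|b|/4$.

There are an integer $\ell\ge1$ and $\epsilon_1>0$ for which no function $g$ on $\{x\in\mathbb Z^2:|x|_1\le\ell\}$ satisfies all of the following:

- $0\le g\le e^{\kappa|x|_1}$ and $g(0)=1$;
- $g\le e^{-\kappa}$ at some neighbour of $0$;
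- $|\Delta g|\le\epsilon_1e^{\kappa|x|_1}$ for $|x|_1<\ell$.

Otherwise a subsequential limit, as $\ell\to\infty$ and $\epsilon_1\to0$, would contradict (F1).

Let
$$M=\max_{\mathcal D}e^{-\kappa|x-x_0|_1}\max(w,|v|),$$
and let the maximum be attained at $y$. Since $\Delta w(x_0)\ge0$, (12) gives $f\le3\epsilon M$. We may assume $M>0$. At interior points of $\mathcal D$, (12) now gives
$$|\alpha\Delta v+bv-\varsigma\delta v|+|\Delta w|\le18\epsilon Me^{\kappa|x-x_0|_1}.$$

Suppose $|y-x_0|_1\le D-\ell$, and put $M'=Me^{\kappa|y-x_0|_1}$. If $|v(y)|=M'$, then (13) gives $4\alpha+|b|/2\le4\alpha e^\kappa+18\epsilon$. This is false for small $\epsilon$.

So $w(y)=M'$, and $y\ne x_0$. The function $g=w(y+\cdot)/M'$ then has the three properties above once $18\epsilon\le\epsilon_1$. For the second property, step from $y$ towards $x_0$. This is a contradiction.

Hence $|y-x_0|_1>D-\ell$, and so $M\le e^{-\kappa(D-\ell)}(1+\max w)$. The last assertion follows because flatness gives $\max w\le D$. ∎

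## 5. Existence

Fix $\sigma\le\eta_0/2$ for which Lemma 5 holds.

Let $\pi_N:\mathbb L\to\square_N$ be the folding map generated by reflections in the sides of the box. We extend functions on $\square_N$, including $\bar s$ and $e^{i\bar\theta}$, by composition with $\pi_N$. A *box solution* is a symmetric pair $(v,\psi)$ on $\square_N$ for which these extensions satisfy (10) on $\square_N$, for some $\delta\ge0$ and $\nu$. By reflection invariance, they then satisfy (10) on all of $\mathbb L$.

**Lemma 7.** *Let $\alpha_n\to\alpha_*$, $\operatorname{Lip}W_n\to0$ and $N_n\to\infty$. Any corresponding box solutions with $[v_n,\psi_n]\le\sigma$ satisfy $[v_n,\psi_n]\to0$.*

**Proof.** It suffices to prove this along a further subsequence of any subsequence. The functions $A,B$ are uniformly bounded, so the claim is immediate if $\delta_n\to\infty$. Assume that $\delta_n$ converges, and normalize $\psi_n$ to vanish at a fixed site. Then $\nu_n$ is bounded. By Lemma 5, $v_n$ and $\nabla\psi_n$ tend to zero on every finite set.

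We drop the index $n$ and write $s=\bar s+v$ and $\theta=\bar\theta+\psi$. Let $d(x)=|\pi_Nx|_1$, which is the $\ell^1$-distance from $x$ to $2N\mathbb Z^2$.

Given $\tau\in(0,\sigma)$, choose an integer $R$, independent of $n$, such that $|\bar s|,|\nabla\bar\theta|\le\tau$ on $\{d\ge R-1\}$. Phase differences are taken in $(-\pi,\pi]$. On each $\ell^1$-ball in this region, $\theta$ has a real-valued lift and $(s,\theta)$ is flat.

For a lattice unit vector $\mathbf e$, put $\partial_{\mathbf e}\theta(x)=\theta(x+\mathbf e)-\theta(x)$. Let $M$ be the maximum of $|\partial_{\mathbf e}\theta(x)|$ over all $\mathbf e$ and all $x$ with $d(x)\ge R$. By periodicity it is attained, say at $(\mathbf e,x_0)$. We claim that $M\le3\tau$ for large $n$.

Choose an integer $L\geq1$ with $2C_*e^{-\kappa L}\le\tau$. By local convergence, for large $n$,
$$|\partial_{\mathbf e}\theta|\le2\tau\quad\text{on }\{R\le d\le R+L\}. \tag{14}$$
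So we may assume $M>2\tau$ and $D:=d(x_0)-R>L$.

Suppose $\partial_{\mathbf e}\theta(x_0)=M$. Apply Lemma 6 with unprimed pair $(s,\theta)(\cdot+\mathbf e)$ and primed pair $(s,\theta+M)$. On $\mathcal D$ we have $w=M-\partial_{\mathbf e}\theta\in[0,1]$. By (10),
$$B'-B=-\delta(\partial_{\mathbf e}\theta-\partial_{\mathbf e}\bar\theta),\qquad \big|A'-A-\varsigma\delta\big(s-s(\cdot+\mathbf e)\big)\big|\le2\delta\tau.$$
The hypotheses thus hold with $f=\delta M/2$. If $\partial_{\mathbf e}\theta(x_0)=-M$, exchange the roles of the solution and its translate, so that $w=M+\partial_{\mathbf e}\theta$.

Take $D-L$ steps from $x_0$ towards the nearest point of $2N\mathbb Z^2$, reaching a site $x$ with $d(x)=R+L$. Lemma 6 gives
$$M-|\partial_{\mathbf e}\theta(x)|\le w(x)\le2C_*e^{-\kappa L}\le\tau.$$
With (14), this proves the claim. Hence $\|\nabla\psi\|_\infty\le4\tau$ for large $n$.

Finally, let $|v|$ be maximal at $x$. If $d(x)<R$, local convergence applies. Otherwise use (12) at $x$ to compare $(s,\theta)$ with the constant pair $(0,\theta_x)$. This gives
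$$|\alpha\Delta v+bv-\varsigma\delta v|(x)\le\epsilon\|v\|_\infty+C\tau.$$
By (13), $\|v\|_\infty\le C'\tau$. Since $\tau$ was arbitrary, the lemma follows. ∎

**Proposition 8.** *Let $\alpha_n\to\alpha_*$ and $\operatorname{Lip}W_n\to0$. For large $n$, (6) has a solution $(s_n,m\arg x+\chi_n,\nu_n)$ on $\mathbb L$, with $s_n,\chi_n$ symmetric and*
$$[s_n-\bar s,\ \chi_n-\bar\chi]\to0.$$
*If $\nu_n>0$, then $\chi_n$ is bounded above.*

**Proof.** Symmetric pairs on $\square_N$, with $\psi$ taken modulo constants, form a finite-dimensional space with norm $[\cdot]$. Define a continuous map of this space to itself by
$$G(v,\psi)=(\varsigma A,\ B\bmod\text{constants}),$$
where $A,B$ are evaluated at the reflected extension of $(\bar s+v,\bar\theta+\psi)$.

Suppose $G$ has no zero in the closed ball of radius $\sigma$. By Brouwer's theorem, $\sigma G/[G]$ has a fixed point. This is a box solution with $\delta>0$ and norm exactly $\sigma$. Lemma 7 excludes this when both $n$ and $N$ are large.

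We therefore obtain box solutions with $\delta=0$. By Lemma 7 again, their norms tend to zero as $\min(n,N)\to\infty$. For fixed large $n$, normalize $\psi$ at one site and take a subsequential limit as $N\to\infty$. This gives the required solution.

Suppose $\nu_n>0$. Let $x_N$ maximize $\bar\chi+\psi$ on $\square_N$. If $|x_N|\to\infty$ along a subsequence, recentre the reflected solutions at $x_N$ and pass to the limit. The contributions of $\bar s$ and $\nabla(m\arg x)$ disappear. We get an entire flat solution $(s,\theta)$ of (6) with $\theta\le\theta(0)=0$.

Apply Lemma 6 to this solution, with primed pair $(0,0)$, $\delta=0$ and $f=\nu_n$. It gives $\nu_n\le2C_*De^{-\kappa D}$ for all $D$, a contradiction. So $x_N$ stays bounded, and $\chi_n$ attains its maximum. ∎

**Proof of Theorem 1.** For large $n$ and $\alpha_n>0$, the solutions in Proposition 8 are $m$-armed waves. They satisfy $r<2$ and $|\log r|\le\alpha_n(\|\bar s\|_\infty+1)$.

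If either part of Theorem 1 failed, there would be counterexamples with $\operatorname{Lip}\omega_n\to0$ and $\alpha_n\to\alpha_*$, for some admissible $(m,\alpha_*)$. This contradicts Proposition 8. ∎

## 6. Frequency and wavenumber

We now prove Theorem 2. The substitution
$$(s,\chi,W,\nu)\mapsto(s(\bar x),-\chi(\bar x),-W,-\nu)$$
preserves (6), so we may assume $q_n>0$. By (3), $q_n\to0$ and
$$W_n(s)/(q_n\Lambda(s))\to1\qquad\text{as }(n,s)\to(\infty,0). \tag{15}$$
Take the solutions of Proposition 8. We often omit the index $n$.

Write $\rho=|x|=e^t$, and let dots denote $t$-derivatives. On $\mathbb L$ we have $t>-\frac12$. For $p\in C^2[-\frac12,\infty)$, put
$$\Psi(x)=-\int_0^{\log|x|}p(t)\,dt,\qquad \Pi=m^2+p^2 .$$

**Lemma 9.** *Given $\eta\in(0,\frac1{10})$ and $C_0$, there are $C,R,n_0$ with the following property. Let $n\ge n_0$, and suppose $|\dot p|+|\ddot p|\le C_0\sqrt\Pi$ everywhere. At a global minimum of $\chi_n-\Psi$ with $\rho\ge R$,*
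$$\nu\rho^2\ge\big((1-\eta)q-C/\rho\big)\Pi-\dot p. \tag{16}$$
*At a global maximum with $\rho\ge R$,*
$$\nu\rho^2\le\big((1+\eta)q+C/\rho\big)\Pi-\dot p. \tag{17}$$

**Proof.** Let $x_0$ be the extremum and $\rho=|x_0|$. On the disc $|x-x_0|\le\rho/2$, choose a branch of $\Phi=m\arg x+\Psi$. In this proof, $\partial$ denotes continuum derivatives. Put $P=|\partial\Phi(x_0)|^2=\Pi/\rho^2$, so that $P\geq\rho^{-2}$.

The function $\log\Pi$ is $2C_0$-Lipschitz in $t$. Hence, on the disc,
$$|\partial\Phi|\le C\sqrt P,\qquad|\partial^2\Phi|\le C\sqrt P/\rho,\qquad|\partial^3\Phi|\le C\sqrt P/\rho^2\le CP/\rho .$$
Comparing $x_0$ with its four neighbours gives
$$\sqrt P\le m/\rho+2\max_{y\sim x_0}|\chi_n(y)-\chi_n(x_0)|+C\sqrt P/\rho.$$
So $P$ is as small as we wish when $R$ and $n_0$ are large.

Using the local inverse of $\Lambda$ at $0$, define the test amplitude
$$S=\Lambda^{-1}(4-2\cos\partial_1\Phi-2\cos\partial_2\Phi).$$
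Then $|S|\le CP$ and $|\partial S|\le CP/\rho$. Both $(S,\Phi)$ and the true solution are flat on the disc. Taylor's formula gives, for $j=1,2$,
$$\sum_{y=x\pm\mathbf e_j}e^{\alpha(S_y-S_x)+i(\Phi_y-\Phi_x)}=2\cos\partial_j\Phi+i\,\partial_j^2\Phi+O(P/\rho).$$
The function $\partial_1^2\Phi+\partial_2^2\Phi+W(S)$ has Lipschitz constant $O(P/\rho)$ on the disc. Therefore
$$A(S,\Phi)=O(P/\rho),\qquad B(S,\Phi)(x)=-\frac{\dot p(\log\rho)}{\rho^2}+W(S(x_0))+O\Big((1+|x-x_0|)\frac P\rho\Big).$$
By (15), $W(S(x_0))$ lies between $(1-\eta)qP$ and $(1+\eta)qP$.

At a minimum, put $f=B(S,\Phi)(x_0)-\nu$. Suppose $f\ge C_1P/\rho$, where $C_1$ is a large constant. Add a constant to $\Phi$ so that it touches the true phase at $x_0$. Lemma 6 then applies, with the true solution as primed pair, $\delta=0$ and $D=\lfloor\rho/2\rfloor$. It gives
$$C_1\rho^{-3}\le f\le C\rho e^{-\kappa\rho/2},$$
which is false for large $R$. Thus $f<C_1P/\rho$, and (16) follows.

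At a maximum, exchange the two pairs and put $f=\nu-B(S,\Phi)(x_0)$. ∎

We also need to keep extrema away from the core. Suppose $p_n\to p_\infty$ locally uniformly, and $p_\infty(t)\to a\neq0$ as $t\to\infty$. Up to additive constants, $\chi_n-\Psi_n$ converges pointwise to
$$\bar\chi(x)+\int_0^{\log|x|}p_\infty=(a+o(1))\log|x|,$$
by (F2). This gives:

**(E)** *If $a<0$, global minimum points of $\chi_n-\Psi_n$ leave every bounded set as $n\to\infty$. If $a>0$, the same holds for global maximum points.*

Fix $\eta\in(0,\frac1{10})$.

**Lower bound on $\nu$.** Write $Y=m^2+y^2$. Let $y(t)$ solve
$$\dot y=g(y),\qquad y(0)=-\eta,\qquad\frac1{g(y)}=\frac1{(1-3\eta)qY}+\frac1{2\sqrt Y}.$$
Then $0<g\le2\sqrt Y$ and $|g'|\le4$. So $p=y+e^{-t/2}$ satisfies the hypothesis of Lemma 9 with an absolute constant $C_0$.

Integrating $1/g$ gives, for $t\ge0$,
$$t\le T+1+\tfrac12\log\sqrt Y,\qquad T=\frac{\pi/2+\eta}{(1-3\eta)mq}.$$
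Consequently,
$$Y\ge\sqrt Y\ge\rho^2e^{-2T-2}. \tag{18}$$
Thus $-\Psi$ grows at least quadratically. Since $\nabla\chi$ is bounded, $\chi-\Psi$ attains its minimum. As $n\to\infty$ we have $p\to-\eta+e^{-t/2}$ locally uniformly, so the minimum point tends to infinity by (E).

At that point $(1-\eta)Y\le\Pi\le2Y$ for large $n$. Since $g\le(1-3\eta)qY$, (16) gives
$$\nu\rho^2\ge\eta qY-2CY/\rho+\tfrac12\rho^{-1/2}.$$
If $\rho\ge q^{-2}$, then $2C/\rho\le\eta q/2$ for large $n$. If $\rho<q^{-2}$, then $qt\le2q\log(1/q)\to0$. In that case $|y|\le1$, and so $2CY/\rho\le\frac12\rho^{-1/2}$ for large $n$. In both cases (18) gives
$$\nu\ge\tfrac12\eta q\,e^{-2T-2}. \tag{19}$$
In particular $\nu>0$, so $\chi$ is bounded above.

**Upper bound on $\nu$.** Put
$$T'=\frac{\pi/2-2\eta}{(1+\eta)mq},\qquad p(t)=m\tan\big(\eta-e^{-t/2}+(1+\eta)mqt\big)\quad\text{for }t\le T'.$$
For large $n$, this formula is bounded in $C^2[-\frac12,T'+1]$ independently of $n$. Use a fixed smooth cutoff on $[T',T'+1]$ to join it to the constant $-1$, and put $p=-1$ afterwards. Then $C_0$ depends only on $\eta$ and $m$.

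Now $\Psi\to+\infty$, so $\chi-\Psi$ attains its maximum. By (E), the maximum point tends to infinity with $n$. For $t\le T'$,
$$\dot p=\Big((1+\eta)q+\frac1{2m}\rho^{-1/2}\Big)\Pi.$$
If the maximum point had $t\le T'$, then (17) would give $\nu<0$. So it has $t>T'$, and (17) gives
$$\nu\le C_\eta e^{-2T'}. \tag{20}$$
Since $\eta$ is arbitrary, (19) and (20) give $q_n\log\nu_n\to-\pi/m$. This is (4), with $k=\sqrt{\nu/q}$.

**Shape.** For $L\ge1$, consider
$$p^-_L=(1+\eta)ke^t+\frac{e^{2t}}L,\qquad p_L^+=\frac{(1-\eta)ke^t}{1+e^{2t}/L^2}-1 .$$
Both satisfy the hypothesis of Lemma 9 with an absolute constant $C_0$. Fix a large $n$.

The function $\chi-\Psi_L^-$ attains its minimum. We have $\dot p^-_L\le2p^-_L$ and $p^-_L\ge(1+\eta)k\rho$. So, if the minimum point has large $\rho$, (16) gives
$$qk^2\ge(1+\eta)^2k^2\Big((1-\eta)q-\frac C\rho-\frac2{k\rho}\Big).$$
Since $(1+\eta)^2(1-\eta)>1$, the minimum point lies in a bounded set independent of $L$. Letting $L\to\infty$ gives
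$$\chi(x)\ge-(1+\eta)k|x|-C_{n,\eta}.$$

The function $\chi-\Psi_L^+$ attains its maximum, because $\chi$ is bounded above. If the maximum point has $\rho\ge R$, (17) gives
$$qk^2\le\Big((1+\eta)q+\frac C\rho\Big)\Big((1-\eta)^2k^2+\frac{m^2+1}{\rho^2}\Big)+\frac k\rho .$$
Since $(1+\eta)(1-\eta)^2<1$, this point also lies in a bounded set independent of $L$. Letting $L\to\infty$ gives
$$\chi(x)\le-(1-\eta)k|x|+\log|x|+C_{n,\eta}.$$
These two bounds prove (5), and hence Theorem 2. ∎

**Remark.** The proofs allow $\alpha=0$ and $W(s)=qbs$. They therefore also give $m$-armed spirals, for every $m$ and all sufficiently small $q\neq0$, in the Kuramoto–Sakaguchi lattice
$$\dot\theta_x=\sum_{y\sim x}\big[\sin(\theta_y-\theta_x)+q(1-\cos(\theta_y-\theta_x))\big].$$
Their frequency is $qk^2$, with $k$ as in (4).

## 7. Proof of Theorem 3

Put
$$G_x=\tfrac12\sum_{y\sim x}|Z_y-Z_x|^2,\qquad F_x=|Z_x|^2\lambda(|Z_x|)/\alpha .$$
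Multiply the equation for $Z$ by $\bar Z/\alpha$, and take real and imaginary parts. This gives
$$F=G-\tfrac12\Delta|Z|^2,\qquad\sum_{y\sim x}\operatorname{Im}(\bar Z_xZ_y)=-q\,c_xF_x. \tag{21}$$
Here $c_x=1$ in case (a), and $c_x\in[\frac12,\frac32]$ in case (b).

Let $\zeta=\exp(-\epsilon\log^2(2+|x|))$ with $\epsilon$ small. Then $\zeta\in\ell^2$, and neighbouring values of $\zeta$ differ by a factor at most $2$. Also
$$\|\nabla\zeta\|_2^2\le C\int_0^\infty\epsilon^2t^2e^{-2\epsilon t^2}dt=O(\sqrt\epsilon).$$
Put $I=\sum\zeta^2G<\infty$. Both $\operatorname{Im}(\bar Z_xZ_y)$ and $|Z_y|^2-|Z_x|^2$ are antisymmetric in $x,y$ and are $O(|Z_y-Z_x|)$. Summation by parts and Cauchy–Schwarz give
$$\Big|q\sum\zeta^2cF\Big|+\Big|\sum\zeta^2(F-G)\Big|\le C\|\nabla\zeta\|_2\,I^{1/2}. \tag{22}$$

In case (a), this gives $I\le C_q\|\nabla\zeta\|_2^2$.

In case (b), $b\ne0$ gives $\big||Z|^2-1\big|\le C\alpha|F|$ for small $\tau$, with $C$ depending only on $\lambda$. The first identity in (21) then gives
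$$\sum\zeta^2|F-G|\le C'\alpha\sum\zeta^2|F|.$$
For small $\tau$, this implies $\sum\zeta^2|F-G|\le I/6$. Hence $\sum\zeta^2cF\ge I/4$, and (22) again gives $I\le C_q\|\nabla\zeta\|_2^2$.

Let $\epsilon\to0$. Then $I\to0$ while $\zeta\to1$ pointwise. So $G\equiv0$, and $Z$ is constant. ∎
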